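# A short proof that exp(O(n^{1/3})) traces reconstruct a hypermatrix of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong and Zhang proved that $\exp(\widetilde O(n^{\alpha}))$ traces suffice to reconstruct a binary $d$-dimensional array of side $n$, where $\alpha=3/7$ for $d=2$, $\alpha=5/9$ for $d=3$, and $\alpha=3/5$ for $d\ge4$. We give one short, self-contained argument that proves all three bounds and improves them to $\exp(O(n^{1/3}))$. It uses only Plancherel's theorem, Jensen's formula and Hoeffding's inequality.

## 1. Introduction

An *array* is a binary $d$-dimensional hypermatrix, with indices starting at $0$. A *slice* is obtained by fixing one coordinate. A *trace* $\widetilde X$ of an array $X$ is obtained by deleting each slice independently with probability $q\in(0,1)$. We write $p=1-q$. The problem is to reconstruct an arbitrary $n\times\dots\times n$ array from few independent traces.

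### Previous results

For strings ($d=1$), Nazarov and Peres [NP] and De, O'Donnell and Servedio [DOS] showed that $\exp(O(n^{1/3}))$ traces suffice. Chase [C] improved this to $\exp(\widetilde O(n^{1/5}))$. Burudgunte, Valiant and Wang [BVW] recently obtained a quasipolynomial bound for strings; see also [O].

For $d\ge2$, Krishnamurthy, Mazumdar, McGregor and Pal [KMMP] proved the bound $\exp(\widetilde O(n^{d/(d+2)}))$. The best bounds I know of, for fixed $d$ and $q$, form the main theorem of Zhong and Zhang [ZZ]:

| Dimension | Traces that suffice |
|---|---|
| $d=2$ | $\exp(O(n^{3/7}\log^{10/3}n))$ |
| $d=3$ | $\exp(O(n^{5/9}\log^{5/2}n))$ |
| $d\ge4$ | $\exp(O(n^{3/5}\log n))$ |

I know of no other proof of these bounds.

### What is new

**Theorem 1.** *For every $d\ge1$ there is a constant $C_d$ such that, for all $n\ge1$ and $p\in(0,1)$, an arbitrary $d$-dimensional array of side $n$ can be reconstructed with probability at least $1-e^{-n^d}$ from*
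$$\exp\!\big(C_d\,n^{1/3}/p^2\big)$$
*traces.*

This implies all three parts of the theorem of Zhong and Zhang, for every fixed $q$. As in their paper, only the number of traces is bounded, not the running time.

Their proof treats $d=2$, $d=3$ and $d\ge4$ separately, and splits each into cases by a dimension reduction procedure. It invokes Chase's theorem on sparse polynomials and the Littlewood-type inequalities of Borwein–Erdélyi and Borwein–Erdélyi–Kós. It also proves a multivariate Littlewood-type inequality by constructing a polytope with short integer normals.

The proof below needs none of these. It keeps two elementary ideas from [C, ZZ], an aperiodic pattern and a generating function for its copies, and proves what it needs about both. The new step is to observe that the occurrences of such a pattern are separated *throughout the array*. Plancherel's theorem then detects them at a low frequency, in every dimension.

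The exponent arises as follows. Reading a pattern of side $O(s)$ from traces costs a factor $e^{O(s)}$, because the pattern involves only $O(s)$ slices. Its occurrences are $s$ apart, so they can be detected at frequency $O(1/s)$. Reading that frequency costs $e^{O(n/s^2)}$. The two costs balance at $s=n^{1/3}$.

Section 2 contains the whole proof. Section 3 gives a by-product for the $k$-deck problem.

## 2. Proof of Theorem 1

Implied constants depend only on $d$. Let $\Delta(X,Y)$ be the total variation distance between the laws of $\widetilde X$ and $\widetilde Y$. We prove that distinct arrays $X,Y$ of side $n$ satisfy
$$\Delta(X,Y)\ge\exp\!\big(-O(n^{1/3}/p^2)\big).\tag{1}$$
The theorem then follows by a standard union bound.

We regard the side lengths of a trace as known even when one of them is $0$. This does not affect $\Delta$, since the probability of each empty shape does not depend on the array.

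Put $s=\lceil n^{1/3}\rceil$ and $\ell=4s+1$. Pad $X$ and $Y$ with $2s$ zero slices on each of their $2d$ faces. A trace of a padded array can be simulated from a trace of the original, by adding an independent $\operatorname{Bin}(2s,p)$ number of zero slices on each face. Hence padding cannot increase $\Delta$, and it suffices to prove (1) for the padded arrays. We still call them $X$ and $Y$. Their side is $N=n+4s\le5s^3$.

### Step 1. A pattern with separated occurrences

Call a subset of $\mathbb Z^d$ *separated* if any two distinct points of it are at $\ell^\infty$-distance greater than $s$. An array $W$ *occurs* in an array $Z$ at position $a$ if it equals the contiguous block of $Z$ with lowest corner $a$.

The first lemma uses the periodicity argument of [ZZ], which extends an argument for strings used by Robson [R] and Chase [C].

**Lemma 2.** *There is an array $W$ of side $\ell$ whose sets of occurrences, $P$ in $X$ and $Q$ in $Y$, are both separated and satisfy $P\neq Q$.*

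*Proof.* Call $t\in\mathbb Z^d$ a *period* of a block $W$ if $0<|t|_\infty\le s$ and $W_k=W_{k+t}$ whenever both entries exist. If $W$ has no period, its occurrences in any array are separated.

Let $j$ be the lexicographically first position with $X_j\ne Y_j$. Consider the blocks of $X$ and $Y$ on $j+[-2s,2s]^d$. They exist because of the padding, and they are different. So it suffices to show that one of them has no period.

Suppose that they have periods $t$ and $t'$ respectively. The negative of a period is a period, so we may take both to be lexicographically negative. Then $j+t$, $j+t'$ and $j+t+t'$ lie in the block and precede $j$, so $X$ and $Y$ agree at these positions. Therefore
$$X_j=X_{j+t}=Y_{j+t}=Y_{j+t+t'}=X_{j+t+t'}=X_{j+t'}=Y_{j+t'}=Y_j,$$
a contradiction. ∎

### Step 2. Separated sets differ at a low frequency

The second lemma is in the spirit of Ingham's inequality [I]. Related estimates appear in the theory of super-resolution; see Diederichs [D].

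**Lemma 3.** *Let $P\ne Q$ be finite separated subsets of $\mathbb Z^d$, and let*
$$h(\theta)=\sum_{a\in P}e^{ia\cdot\theta}-\sum_{a\in Q}e^{ia\cdot\theta}.$$
*Then $|h(\theta)|\ge 1/(2s)$ for some $\theta\in\mathbb R^d$ with $|\theta|=O(1/s)$.*

*Proof.* Common points cancel, so assume $P\cap Q=\emptyset$. Write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm. Fix a smooth bump function $\varphi$ supported in $[-\frac14,\frac14]^d$ with $\|\varphi\|=1$. Put $\varphi_t(x)=\varphi(x-t)$ and
$$f=\sum_{a\in P}\varphi_{a/s}-\sum_{a\in Q}\varphi_{a/s}.$$

Two bumps of the same sign have centres at $\ell^\infty$-distance greater than $1$. So they cannot meet each other, and they cannot both meet a third bump. Thus $f$ is a nonempty sum of pieces with disjoint supports. Up to sign and translation, each piece is either $\varphi$, or $\varphi-\varphi_t$ with $1/s\le|t|_\infty\le1/2$.

In the second case let $m=\lfloor1/|t|_\infty\rfloor$. Then $|mt|_\infty>1/2$, so $\varphi$ and $\varphi_{mt}$ have disjoint supports. Telescoping gives
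$$1\le\|\varphi-\varphi_{mt}\|\le m\|\varphi-\varphi_t\|.$$
Hence $\|\varphi-\varphi_t\|\ge|t|_\infty$, while $\|\nabla(\varphi-\varphi_t)\|=O(|t|_\infty)$ by smoothness. So every piece $\psi$ satisfies $\|\psi\|\ge1/s$ and $\|\nabla\psi\|\le K\|\psi\|$, where $K$ depends only on $d$. As the supports are disjoint,
$$\|f\|\ge1/s\qquad\text{and}\qquad\|\nabla f\|\le K\|f\|.$$

The unitary Fourier transform of $f$, with kernel $e^{ix\cdot\xi}$, is $\hat f(\xi)=\hat\varphi(\xi)h(\xi/s)$. By Plancherel's theorem,
$$\int_{|\xi|>2K}|\hat f|^2\le\frac{\|\nabla f\|^2}{4K^2}\le\frac{\|f\|^2}4.$$
Since $\|\hat f\|=\|f\|$ and $\|\hat\varphi\|=1$, it follows that
$$\frac{3}{4s^2}\le\frac34\|f\|^2\le\int_{|\xi|\le2K}|\hat f|^2\le\max_{|\theta|\le2K/s}|h(\theta)|^2.\qquad∎$$

### Step 3. Reading this frequency from a trace

Fix $W,P,Q$ from Lemma 2 and $\theta$ from Lemma 3. We use a generating function of the kind found in [CDLSS, C, ZZ].

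A *copy* of $W$ in an array $Z$ is a tuple $S=(S_1,\dots,S_d)$ of $\ell$-element index sets such that $Z$ restricted to $S_1\times\dots\times S_d$ equals $W$. Let
$$a_r(S)=\min S_r,\qquad g(S)=\sum_{r=1}^d(\max S_r-\min S_r+1-\ell).$$
Thus $a_r(S)$ counts the slices before the copy in direction $r$, and $g(S)$ counts the slices that the copy skips. The copies with $g(S)=0$ are the occurrences of $W$. For $z\in\mathbb C^d$ and $u\in\mathbb C$, define the polynomial
$$F_Z(z,u)=\sum_{S}z_1^{a_1(S)}\cdots z_d^{a_d(S)}\,u^{g(S)},$$
where the sum is over all copies of $W$ in $Z$. We need two facts about it.

First, if $z_r=q+pw_r$ for all $r$ and $u=q+pv$, then
$$\mathbb E\,F_{\widetilde Z}(w,v)=p^{d\ell}F_Z(z,u).\tag{2}$$
Indeed, the copies in $\widetilde Z$ correspond to the copies in $Z$ whose $d\ell$ slices all survive, and each copy survives with probability $p^{d\ell}$. Independently, each slice before it in direction $r$ contributes a factor $w_r$ if kept and $1$ if deleted, which has mean $z_r$. Likewise, each skipped slice contributes $v$ or $1$, which has mean $u$.

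Second, if all sides of $Z$ are at most $N$, then
$$\sum_S q^{g(S)}\le B:=N^dp^{-d\ell}.\tag{3}$$
This holds because $S$ is determined by its $d$ minima and its $d(\ell-1)$ gap lengths, and summing over one gap length gives at most $1+q+q^2+\dots=1/p$.

**Choosing the point.** Set $z_r=e^{i\theta_r}$ and $G(u)=F_X(z,u)-F_Y(z,u)$. Then $G(0)=h(\theta)$, and $|G|\le2B$ on the circle $|u|=q$ by (3). Let $M$ be the maximum of $|G|$ on the arc $\{qe^{i\alpha}:|\alpha|\le p\}$. Jensen's formula gives
$$\log\frac1{2s}\le\log|G(0)|\le\frac1{2\pi}\int_{-\pi}^{\pi}\log|G(qe^{i\alpha})|\,d\alpha\le\frac p\pi\log M+\log(2B).$$
Hence $M\ge(4sB)^{-\pi/p}$.

Fix a point $u$ of the arc with $|G(u)|=M$, and put $v=(u-q)/p$ and $w_r=(z_r-q)/p$. Since $|u-q|\le qp$, we have $|v|\le q$. Also
$$|w_r|^2=1+\frac{2q(1-\cos\theta_r)}{p^2},$$
so $\rho:=\max_r|w_r|$ satisfies $1\le\rho^2\le1+O(p^{-2}s^{-2})$.

**Comparing means.** Consider the statistic $\Phi(Z)=F_Z(w,v)$. By (3), $|\Phi|\le B\rho^{dN}$ on every trace. By (2),
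$$p^{d\ell}(4sB)^{-\pi/p}\le p^{d\ell}M=\big|\mathbb E\,\Phi(\widetilde X)-\mathbb E\,\Phi(\widetilde Y)\big|\le2B\rho^{dN}\,\Delta(X,Y).\tag{4}$$
Because $N\le5s^3$, we have $p^{-d\ell}\le B\le e^{O(s/p)}$ and $\rho^{dN}\le e^{O(s/p^2)}$. Thus (4) gives $\Delta(X,Y)\ge e^{-O(s/p^2)}$, which is (1).

### Step 4. Reconstruction

Let $\delta$ be the lower bound in (1). For each pair of distinct arrays of side $n$, fix an event whose probabilities under the two trace laws differ by at least $\delta$. There are fewer than $4^{n^d}$ such events.

Take $T=\lceil8n^d/\delta^2\rceil$ traces. Call an array *consistent* if, for each of these events, its probability for that array differs from the observed frequency by less than $\delta/2$. At most one array is consistent, and we output it if it exists. By Hoeffding's inequality, the true array fails to be consistent with probability at most
$$2\cdot4^{n^d}e^{-T\delta^2/2}\le e^{-n^d}.$$
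Since $T\le\exp(O(n^{1/3}/p^2))$, Theorem 1 is proved. ∎

## 3. A by-product: the k-deck problem

This section is not needed for Theorem 1. The *$k$-deck* of an array is the multiset of its $k\times\dots\times k$ subarrays, not necessarily contiguous. Kós, Ligeti and Sziklai [KLS] showed that a deck with $k=O(n^{2/3})$ determines a matrix. Zhong and Zhang [ZZ2] obtained $k=O(n^{d/(d+1)})$ in dimension $d$. They asked whether a single exponent below $1$ works for all $d$ (see [ZZ, §1]). The answer is yes.

**Corollary 4.** *If two distinct $d$-dimensional arrays of side $n\ge2$ have the same $k$-deck, where $1\le k\le n$, then $k=O(n^{2/3}\sqrt{\log n})$.*

*Proof.* We first improve the dependence on $p$ in (1). Let $\mu,\nu$ be the trace laws of the padded arrays. By (3), a trace with $\sigma$ slices in total has $|\Phi|\le B\rho^\sigma$, and $\sigma\sim\operatorname{Bin}(dN,p)$. Replacing the last inequality of (4) by Cauchy–Schwarz gives
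$$(p^{d\ell}M)^2\le\Big(\sum|\mu-\nu|\Big)\Big(\sum(\mu+\nu)|\Phi|^2\Big)\le4\Delta\, B^2(q+p\rho^2)^{dN}.$$
Here $(q+p\rho^2)^{dN}\le e^{O(s/p)}$ and $\log B=O(s\log(2/p))$. So for the padded arrays, and hence for the original ones,
$$\Delta\ge\exp\!\big(-O(n^{1/3}p^{-1}\log(2/p))\big).\tag{5}$$

Now take $p=k/(2n)$. By double counting, the $k$-deck determines the multiset of subarrays of every shape with all sides at most $k$. So the two original arrays give equal probability to every trace of such a shape. By the Chernoff bound,
$$\Delta\le d\,\Pr[\operatorname{Bin}(n,p)>k]\le d\,e^{-k/6}.$$
Comparing this with (5) gives $k^2=O(n^{4/3}\log n)$. ∎

## References

- [BVW] A. Burudgunte, P. Valiant, H. Wang, *Quasipolynomial trace reconstruction*, arXiv:2607.04073.
- [C] Z. Chase, *Separating words and trace reconstruction*, STOC 2021.
- [CDLSS] X. Chen, A. De, C. H. Lee, R. A. Servedio, S. Sinha, *Polynomial-time trace reconstruction in the smoothed complexity model*, arXiv:2008.12386.
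- [D] B. Diederichs, *Well-posedness of sparse frequency estimation*, arXiv:1905.08005.
- [DOS] A. De, R. O'Donnell, R. A. Servedio, *Optimal mean-based algorithms for trace reconstruction*, arXiv:1612.03148.
- [I] A. E. Ingham, *Some trigonometrical inequalities with applications to the theory of series*, Math. Z. 41 (1936).
- [KLS] G. Kós, P. Ligeti, P. Sziklai, *Reconstruction of matrices from submatrices*, Math. Comp. 78 (2009).
- [KMMP] A. Krishnamurthy, A. Mazumdar, A. McGregor, S. Pal, *Trace reconstruction: generalized and parameterized*, arXiv:1904.09618.
- [NP] F. Nazarov, Y. Peres, *Trace reconstruction with $\exp(O(n^{1/3}))$ samples*, arXiv:1612.03599.
- [O] OpenAI, *A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction*, preprint, October 2026, github.com/openai/math.
- [R] J. M. Robson, *Separating strings with small automata*, Inform. Process. Lett. 30 (1989).
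- [ZZ] W. Zhong, X. Zhang, *Trace reconstruction of matrices and hypermatrices*, arXiv:2407.11795.
- [ZZ2] W. Zhong, X. Zhang, *Reconstruction of hypermatrices from subhypermatrices*, arXiv:2401.03906.
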